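\documentclass[prl,preprint]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Nb}{\bar N}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{\alpha}}

\begin{document}

\title{An interaction echo for rotation sensing with inverse-square scaling in atom number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A ring of strongly repulsive atoms stirred by a weak barrier can serve as a gyroscope. Superpositions of two neighboring persistent currents give a sensitivity that scales as $N^{-1}$, and Poissonian noise in the atom number $N$ degrades this to $N^{-3/4}$. Here we show that the same ring can reach $N^{-2}$ in the presence of that noise if the interaction strength can be tuned. Near the impenetrable limit, the barrier rotates a set of pseudo-spins made of counter-propagating modes, and a small change of the scattering length twists them collectively. We derive both effects from the microscopic Hamiltonian, with error bounds, and combine them into an echo that is read out through the mean flow of the gas. The result holds at nonzero temperature, and the time spent on preparation and readout can be made to vanish as $N$ grows. The exponent is optimal for subsonic flow. For slow stirring, the uncertainty approaches $\sqrt e$ times the Heisenberg bound.
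\end{abstract}

\maketitle

Matter waves are among the most sensitive probes of rotation \cite{Gustavson}. Ring traps confine them to a closed path, where they support persistent currents that can be driven with a moving laser beam \cite{Ramanathan,Wright}, and interference between such currents has been observed in an atomic analogue of the SQUID \cite{Ryu}. Collisions are hard to avoid in these compact devices. It is therefore natural to ask how much sensitivity can be gained by using them to entangle the atoms.

Most previous proposals for interacting rings superpose two flow states whose angular momenta differ by an amount of order $N\hbar$. Such states can be made with impenetrable bosons \cite{Hallwood,Cooper}, quantum solitons \cite{Naldesi} or vortex modes \cite{Dengis}, and ideally give an uncertainty proportional to $N^{-1}$ at fixed interrogation time. Ragole and Taylor \cite{RT} gave a full Ramsey sequence for a Luttinger liquid with a weak barrier. They found that Poissonian number fluctuations reduce the scaling to $N^{-3/4}$, and that preparation slows down as $N$ grows. Other approaches use squeezing in spinor condensates \cite{Nolan} or strongly correlated few-body ground states \cite{Baak}. A scaling of $N^{-3/2}$ has been reported for a superintegrable lattice sensor, where it arises from an interrogation time that depends on $N$ \cite{Ymai}. In frequency estimation, filling many motional modes is also known to improve the scaling with atom number \cite{Gietka}.

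This letter shows that the stirred ring can do much better at fixed size and fixed total time. We keep a single atomic species and a single weak, subsonic barrier, and we add one control: two brief changes of the scattering length about the impenetrable point. For a large mean atom number $\Nb$ and an interrogation time $T$, one run measures a small rotation rate $\Omega$ with uncertainty
\begin{align}
\delta\Omega=\frac{\kappa(\alpha)}{\alpha\,\Nb^{2}\,T}.
\label{main}
\end{align}
Here $\alpha<1$ is the barrier speed in units of the sound speed, and $\kappa(\alpha)$ is an explicit constant that tends to $\sqrt e$ at small $\alpha$. The atom number may fluctuate and need not be measured. One factor of $\Nb$ in Eq.~(\ref{main}) is the Heisenberg factor, and the other reflects the growth of the sound speed with density. The sensor beats independent atoms of the same kinetic energy by a factor of order $\sqrt{\Nb}$.

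Three ingredients come from earlier work. Schenke, Minguzzi and Hekking showed that a moving barrier couples the modes of the impenetrable gas in pairs \cite{Schenke}. The spectrum near the impenetrable point is that of hard rods \cite{Nagamiya,Batchelor}. The echo that we use, with its factor $\sqrt e$, was introduced for identical spins by Davis, Bentsen and Schleier-Smith \cite{Davis}. Our contribution is to show that contact interactions supply a reversible one-axis twisting \cite{Kitagawa} of the mode pairs, without the cavity used in Ref.~\cite{Wilson}, and to control the resulting many-body evolution well enough to prove Eq.~(\ref{main}).

The sequence excites a finite fraction of the Fermi sea, which is outside the range of Luttinger liquid theory. We therefore use the Lieb-Liniger model \cite{LL}. We set $\hbar$, the atomic mass $M$ and the ring radius $R$ to one, so that frequencies are in units of $\omega_0=\hbar/MR^2$. The barrier moves at angular velocity $u$ relative to a platform that rotates at the unknown rate $\Omega$. In the frame of the barrier, up to a constant,
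\begin{align}
H&=\frac12\sum_{j}(p_j-u)^2+\frac{2}{\ell}\sum_{j<l}\delta(\theta_j-\theta_l)+b\sum_j\delta(\theta_j-\theta_b)-\Omega Q,\\
Q&=\sum_j(p_j-u).\nonumber
\end{align}
The barrier has strength $b\geq0$ and position $\theta_b$, and $-\ell$ is the one-dimensional scattering length. A confinement-induced resonance \cite{Olshanii} tunes $\ell$ through zero, from the repulsive gas at $\ell>0$ to the super-Tonks-Girardeau gas at $\ell<0$ \cite{Astra,Haller}. We take $b$, $\theta_b$ and $\ell$ to be piecewise constant in time.

At $\ell=0$ the bosons map onto free fermions \cite{Girardeau}, with momenta $k$ that are integers for odd $N$ and half-integers for even $N$. The angular speed of sound is $N/2$. We fix $0<\alpha<1$ and set $u=\alpha\Nb/2$, rounded to a multiple of $1/2$. The allowed values of $q=k-u$ are then symmetric about zero for either parity of $N$. We remove the factor $e^{iu\sum_j\theta_j}$ from all wave functions, so that $q$ labels the plane waves.

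The gas starts in a mixture of fermionic occupation states at $\ell=b=0$. Our only assumption is that, for some $\eta\to0$ as $\Nb\to\infty$ and with probability tending to one,
\begin{align}
n_k=1\ \text{ for }|k|\leq(1-\eta)\Nb/2,\qquad n_k=0\ \text{ for }|k|\geq(1+\eta)\Nb/2 .
\label{good}
\end{align}
This covers any number distribution of width $o(\Nb)$, including the Poisson distribution, at any temperature $1/\beta\ll E_F/\ln\Nb$, where $E_F=\Nb^2/8$. To see this, let $\eta$ decrease slowly enough that it dominates $1/\Nb$, the typical value of $|N-\Nb|/\Nb$, and $\ln\Nb/\beta E_F$. A violation of Eq.~(\ref{good}) then requires an empty mode $|k|\leq\Nb$ and a filled mode $k'$ with $k'^2-k^2\geq\eta\Nb^2/8$. Moving the particle from $k'$ to $k$ shows that this has probability at most $e^{-\beta(k'^2-k^2)/2}$, and the sum over $k$ and $k'$ tends to zero.

Fix an initial state obeying Eq.~(\ref{good}). Let $\mathcal V$ be the span of all occupation states that share its pair occupations $\nu_q=n_q+n_{-q}$, with $\nu_0=n_0$. Throughout $\mathcal V$ the kinetic energy is constant, all modes with $|q|>\Nb$ are empty, and all modes with $|q|<q_0=(1-\alpha)\Nb/4$ are full. Each singly occupied pair $\pm q_j$, with $q_j>0$, is a pseudo-spin:
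\begin{align}
S_j^+=c^\dagger_{q_j}c_{-q_j},\qquad S^z_j=\tfrac12(n_{q_j}-n_{-q_j}),\qquad Q=\sum_jw_jS_j^z,\qquad w_j=2q_j .
\end{align}
Apart from $o(\Nb)$ pairs at the edges, there are $\alpha\Nb$ spins, they all point down, and their weights $x_j=w_j/\Nb$ evenly fill the interval $(1-\alpha,1+\alpha)$. We write $\av{\cdot}$ for the uniform average of a function of $x$ over this interval. For comparison, stirring at $u=1/2$ as in Ref.~\cite{RT} gives just one spin.

In what follows, $\psi$ is a unit vector in $\mathcal V$, and $\simeq$ denotes equality up to a global phase. Error terms for vectors refer to the norm. They are uniform in $\psi$ and in the initial state, and we write $N$ for $\Nb$ inside them.

We first show that the barrier rotates all of the spins together. For $\ell=\Omega=\theta_b=0$, $b\leq\sqrt N$ and $bt=O(1)$,
\begin{align}
e^{-iHt}\psi\simeq\exp\Big(-i\frac{bt}{\pi}\sum_jS^x_j\Big)\psi+O\big(b/\sqrt N\big).
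\label{pulse}
\end{align}
On $-\pi<\theta<\pi$, the odd orbitals $\sin q\theta$ are unaffected by the barrier. Each even orbital $e_q\propto\cos q\theta$ is replaced by the eigenfunction
\begin{align}
\tilde e_q\propto\cos(\tilde q|\theta|-\delta_q),\qquad \tilde q=q+\delta_q/\pi,\qquad \tilde q\tan\delta_q=b,
\end{align}
with $0<\delta_q<\pi/2$. For $q>0$ the argument of the cosine differs from $q|\theta|$ by at most $\delta_q\leq b/q$. Hence
\begin{align}
1-\langle e_q|\tilde e_q\rangle^2=O\Big(\frac{b^2}{q^2}\Big),\qquad
\frac{\tilde q^2}{2}=\frac{q^2}{2}+\frac b\pi+O\Big(\frac{b^2+b^3}{q^2}\Big).
\end{align}

Now expand $\psi$ in Slater determinants of even and odd orbitals. The odd occupations are conserved, and together with the $\nu_q$ they fix the set $\mathcal E$ of filled even orbitals. Errors from different determinants are therefore orthogonal, and it suffices to treat one determinant. Replacing $e_q$ by $\tilde e_q$ for all $q\in\mathcal E$ turns it into an exact eigenstate. The squared overlap of the two is $\det(1-Z^TZ)\geq1-\mathrm{tr}\,Z^TZ$, where $Z_{q'q}=\langle e_{q'}|\tilde e_q\rangle$ for $q\in\mathcal E$ and $q'\notin\mathcal E$. Every such $q'$ is at least $q_0$, so
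\begin{align}
\mathrm{tr}\,Z^TZ\leq\sum_{q'\geq q_0}\big(1-\langle e_{q'}|\tilde e_{q'}\rangle^2\big)=O(b^2/N).
\end{align}
The orbitals below $q_0$ give the same energy to every determinant. Each of the other filled even orbitals is shifted by $b/\pi$, with a total error $O((b^2+b^3)/N)$. Since the even orbital of pair $j$ is the state $S^x_j=1/2$, Eq.~(\ref{pulse}) follows. Placing the barrier at $\theta_b$ conjugates the rotation by $e^{-i\theta_bQ}$.

Next we turn the barrier off and move away from the impenetrable point. For $b=\Omega=0$ and $\epsilon=|\ell|N^2\ln N\ll1$, with either sign of $\ell$, we will show that
\begin{align}
e^{-iHt}\psi&\simeq e^{-i\chi tQ^2}\psi+O\big(\sqrt\epsilon+t|\ell|^3N^6\big),\label{twist}\\
\chi&=\frac{1-\lambda^2}{2N},\qquad\lambda=\frac{1}{1+N\ell/2\pi}.\nonumber
\end{align}
The origin of the twisting is simple. Interactions rescale the energy of the relative motion by $\lambda^2$, which at this order is the inverse of the Luttinger parameter $K$. Galilean invariance forbids them from rescaling the center-of-mass energy $Q^2/2N$, and the mismatch is $\chi Q^2$. The main work is to control the eigenstates, because $\psi$ is a superposition of exponentially many of them.

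We represent states on the domain $\mathcal C$ of ordered configurations $\theta_1<\dots<\theta_N<\theta_1+2\pi$ with centroid $X\in[0,2\pi/N)$. It is convex, and a symmetric periodic function has an integral over $\mathcal C$ equal to $1/N!$ times its integral over the torus. For quantum numbers $q_1<\dots<q_N$, now listing all occupied modes, the Bethe state is \cite{LL}
\begin{align}
\Psi_{\{q\}}&=(2\pi)^{-N/2}\sum_{P}\mathrm{sgn}(P)\exp\Big[i\sum_jk_{Pj}\theta_j+i\sum_{j<l}\arctan\frac{\ell(k_{Pl}-k_{Pj})}{2}\Big],\label{bethe}\\
q_j&=k_j+\frac1\pi\sum_l\arctan\frac{\ell(k_j-k_l)}{2}.\label{BE}
\end{align}
The $k_j$ here are rapidities in the barrier frame, and the energy is $\sum_jk_j^2/2$. For $\ell>0$, different Bethe states are orthogonal \cite{Dorlas}, and the squared norm of $\Psi_{\{q\}}$ on $\mathcal C$ is the Gaudin determinant $\det(\partial q_j/\partial k_l)$ \cite{Korepin}. For $N|\ell|<\pi$, Eq.~(\ref{BE}) is a contraction in the maximum norm, so it has a unique real solution that is analytic in $\ell$. Both facts therefore extend to $\ell<0$ in this range. The Gaudin matrix differs from the identity by $O(N|\ell|)$ in operator norm, so its determinant is $1+O(N^2|\ell|)$. It follows that the linear map $W$, which sends each Slater determinant in $\mathcal V$ to its Bethe state, preserves norms up to $O(\epsilon)$.

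Define $r_{jl}=\arctan[\ell(k_j-k_l)/2]-\ell(k_j-k_l)/2$. Since $k_j=O(N)$, we have $r_{jl}=O(|\ell|^3N^3)$. Equation (\ref{BE}) gives $\sum_jk_j=Q$, and can then be rearranged as
\begin{align}
k_j=\lambda q_j+(1-\lambda)\frac QN-\frac\lambda\pi\sum_lr_{jl}.
\label{rap}
\end{align}
The energy is therefore
\begin{align}
E=\frac{\lambda^2}{2}\sum_jq_j^2+\chi Q^2+O(|\ell|^3N^6),
\label{energy}
\end{align}
and its first term is constant on $\mathcal V$. To obtain Eq.~(\ref{twist}), it remains to prove that $W\psi=\psi+O(\sqrt\epsilon)$ for every $\psi$. We can then apply $W$, evolve exactly, and remove $W$ again.

Write $\psi$ as an antisymmetric function $F(\theta)=\sum_p\hat F(p)e^{ip\cdot\theta}$, where $p$ runs over all orderings of the occupied modes. Let $d_j=\theta_j-X-\frac{2\pi}{N}(j-\frac{N+1}{2})$ be the displacement of atom $j$ from an evenly spaced configuration. Substituting Eq.~(\ref{rap}) into Eq.~(\ref{bethe}) gives the identity
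\begin{align}
WF(\theta)=\sum_p\hat F(p)\,e^{ip\cdot y(\theta)}\exp\Big[i\sum_{j,l}\phi_{jl}(\theta)\,r_{jl}(p)\Big],\qquad y=\theta-(1-\lambda)d .
\label{WF}
\end{align}
The coefficients $\phi_{jl}=\mathbf 1_{j>l}-\frac\lambda\pi[\theta_j+\ell(j-\frac{N+1}{2})]$ are bounded on $\mathcal C$. The map $y$ dilates the displacements by $\lambda$, and its Jacobian is $\lambda^{N-1}=1+O(\epsilon)$. Let $\mathcal C'$ be the set of $\theta\in\mathcal C$ with $y(\theta)\in\mathcal C$.

Expand the last exponential in Eq.~(\ref{WF}), treating each $r_{jl}(p)$ as a Fourier multiplier. By the Cauchy-Schwarz inequality, the squared modulus of the term of order $n$ is at most
\begin{align}
\frac{(CN)^{2n}}{n!^2}\sum_{j_1,l_1,\dots,j_n,l_n}\big|(r_{j_1l_1}\cdots r_{j_nl_n}F)(y)\big|^2
\end{align}
for a constant $C$. The rapidities are permuted along with $p$, so this sum is a symmetric function of $y$. We may therefore integrate it over the torus and use Parseval's identity. The term of order $n$ then has norm at most $(C'|\ell|^3N^5)^n/n!$ on $\mathcal C'$, with another constant $C'$. Summing over $n\geq1$ gives $WF=F\circ y+O(\epsilon)$ on $\mathcal C'$.

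To compare $F\circ y$ with $F$, integrate along the segment from $\theta$ to $y(\theta)$, which stays in $\mathcal C$ by convexity. All Jacobians along it are $1+O(\epsilon)$, so
\begin{align}
\|F\circ y-F\|_{\mathcal C'}=O\big(|\ell|\,\|NDF\|\big),\qquad D=\sum_jd_j\partial_j .
\label{dil}
\end{align}
On $\mathcal C$ we have $Nd_j=\sum_{l\neq j}\mathrm{saw}(\theta_j-\theta_l)$, where $\mathrm{saw}(\theta)=\theta-\pi\,\mathrm{sgn}\,\theta=\sum_{m\neq0}ie^{im\theta}/m$. Thus $ND$ is the two-body operator
\begin{align}
ND=-\sum_{q,q'}\sum_{m\neq0}\frac qm\,c^\dagger_{q+m}c^\dagger_{q'-m}c_{q'}c_q .
\end{align}
Only terms with $|q|,|q'|\leq\Nb$ act on $\mathcal V$. Call a term exceptional if $|q+m|$ or $|q'-m|$ equals $|q|$ or $|q'|$. This requires $m\in\{-2q,\,2q',\,q'-q,\,\pm(q+q')\}$, so $|m|\leq2\Nb$, and there are $O(N)$ exceptional terms for each $m$. Their norms sum to $O(N^2\ln N)$. Any other term changes the pair occupations in a way that determines both $\{|q|,|q'|\}$ and $\{|q+m|,|q'-m|\}$, so at most 64 such terms produce the same change. Different changes give orthogonal vectors. These terms therefore contribute a squared norm of at most $64\sum_{q,q',m}q^2/m^2=O(N^4)$.

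It follows that the right side of Eq.~(\ref{dil}) is $O(\epsilon)$, and that $WF=F+O(\epsilon)$ on $\mathcal C'$. For $\ell>0$ we have $\mathcal C'=\mathcal C$. For $\ell<0$, $y$ maps $\mathcal C'$ onto $\mathcal C$, so $F\circ y$ has norm $1+O(\epsilon)$ on $\mathcal C'$. Both $F$ and $WF$ then have all but $O(\epsilon)$ of their weight in $\mathcal C'$, and their remaining parts have norm $O(\sqrt\epsilon)$. This completes the proof of Eq.~(\ref{twist}). In particular, it bounds the amplitude for forming bound states on the attractive side.

With rotations and twisting in hand, we can assemble the interferometer. Choose a pulse time $\tau$ and an interrogation time $T$ such that, as $\Nb\to\infty$,
\begin{align}
\frac{\ln\Nb}{\sqrt{\Nb}}\ll\tau\ll T .
\label{times}
\end{align}
For example, $T$ may be fixed and $\tau=\Nb^{-1/4}$. The control settings depend on $\Nb$ but not on the actual atom number:
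\begin{align}
\sigma^2=\frac{\alpha\Nb^3}{4}\av{x^2},\qquad\mu=\frac{1}{2\sigma\Nb},\qquad
b=\frac{\pi^2}{2\tau},\qquad\ell_0=\frac{2\pi\mu}{\tau},\qquad\theta_0=\frac{\pi}{2\Nb}.
\end{align}
Applying the barrier at $\theta_b=0$ for a time $\tau$ gives the $\pi/2$ pulse $A=e^{-i\frac\pi2\sum_jS_j^x}$. Displacing it by $\theta_0$, a quarter of the mean atomic spacing, gives $B=e^{-i\theta_0Q}Ae^{i\theta_0Q}$. Pulses of length $3\tau$ give $A^\dagger$ and $B^\dagger$ up to a sign. Holding $\ell=\pm\ell_0$ for a time $\tau$ with the barrier off gives $U=e^{-i\mu Q^2}$ or $U^\dagger$. At all other times $\ell=0$. The sequence, read from right to left, is
\begin{align}
B\,A^\dagger\,U^\dagger\,B^\dagger\,e^{i\Omega TQ}\,B\,U\,A ,
\label{seq}
\end{align}
and it lasts $T+11\tau$. At the end we measure the mean angular velocity of the atoms relative to the barrier, $\omega_{\rm cm}=Q/N$. The last two pulses return the spins to the poles and then put each one on the equator, whatever its weight. The mean output of Eq.~(\ref{seq}) at $\Omega=0$ is therefore zero for every atom number and every thermal configuration.

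We consider signals for which $z=\alpha\Nb^2T\Omega$ is fixed as $\Nb\to\infty$. Every ideal step preserves $\mathcal V$, so the error of the sequence is at most the sum of the errors of its steps on the ideal states. By Eq.~(\ref{times}), $\epsilon=O(\ln N/\tau\sqrt N)$ tends to zero, as do $b/\sqrt N$ and $\tau\ell_0^3N^6$. Two further errors must be checked.

First, the platform also rotates during the pulses and twists. During a twist, $Q$ is conserved and is $O(N^2)$ on $\mathcal V$. During a pulse at $\Omega=0$ that starts in $\mathcal V$, positivity of the barrier gives $\langle Q^2\rangle\leq2N\langle H\rangle=O(N^4)$. Duhamel's formula then bounds the effect of $\Omega$ by $O(|\Omega|\tau N^2)=O(\tau/T)$.

Second, the actual twisting angles $\chi\tau$ differ from $\pm\mu$ by $\delta\mu=O(\mu N\ell_0)$, which changes a state $\psi$ by at most $\sqrt{2|\delta\mu|}\,\|Q\psi\|$. Before the first twist $\|Q\psi\|=O(\sigma)$. Before the second, Eq.~(\ref{phase}) below shows that the ideal state is within $o(1)$ of a vector with the same property. This error is thus $O(N^{3/4}\ell_0^{1/2})+o(1)$, which also vanishes. Altogether, the true final state converges in norm, up to a phase, to the one given by Eq.~(\ref{seq}).

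We now compute the signal. After the first pulse the spins are in a product state $|Y\rangle$ with $S^y_j=s_j/2$, where $s_j=1$ for all but $o(\Nb)$ spins and $s_j=-1$ for the rest. Measuring $Q$ at the end is equivalent to measuring $\mathcal M=AB^\dagger QBA^\dagger$ in the state $e^{i\Omega TG}|Y\rangle$, where $G=U^\dagger B^\dagger QBU$. Let $Q_j=Q-w_jS_j^z$. Then $U^\dagger S_j^+U=S_j^+e^{2i\mu w_jQ_j}$, and we have the exact expressions
\begin{align}
\mathcal M&=\sum_jw_j\big(S_j^z\cos w_j\theta_0-S_j^x\sin w_j\theta_0\big),\\
G&=\sum_jw_j\big(S^y_j\cos\varphi_j-S_j^x\sin\varphi_j\big),\qquad\varphi_j=w_j(\theta_0-2\mu Q_j).
\end{align}
On the states of interest, $G$ acts as a function of $Q$ alone. Precisely,
\begin{align}
e^{i\Omega TG}|Y\rangle=e^{i\Omega Tf(Q)}|Y\rangle+O(N^{-1/4}),\qquad
f(Q)=\frac12\sum_js_jw_j\cos\big[w_j(\theta_0-2\mu Q)\big].
\label{phase}
\end{align}

To prove this, let $\psi_t=e^{itf(Q)}|Y\rangle$ with $|t|\leq|\Omega|T=O(N^{-2})$. Flipping one spin changes $Q$ by $O(N)$. Since $f'=O(N^{1/2})$, it changes $tf(Q)$ by $O(N^{-1/2})$. Hence $S^y_j\psi_t=\frac12s_j\psi_t$ and $S^x_j\psi_t=is_jS^z_j\psi_t$, each up to $O(N^{-1/2})$. Replacing $Q_j$ by $Q$ also changes $\varphi_j$ by $O(N^{-1/2})$. Therefore
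\begin{align}
[G-f(Q)]\psi_t=-i\sum_js_jw_j\sin\varphi_j\,S^z_j\,\psi_t+O(N^{3/2}).
\end{align}
In $\psi_t$ the values of the $S_j^z$ are independent and symmetrically distributed. In the squared norm of the sum, the diagonal terms total $O(N^3)$. A cross term between spins $j$ and $l$ would average to zero if we removed spin $l$ from $\varphi_j$ and spin $j$ from $\varphi_l$, so it is $O(N^{3/2})$. There are $O(N^2)$ cross terms, which gives $\|[G-f(Q)]\psi_t\|=O(N^{7/4})$. Duhamel's formula yields Eq.~(\ref{phase}).

The remaining step is a central limit theorem for spins \cite{GVV}. With $\xi=Q/\sigma$, the phase $\Omega Tf(Q)$ converges uniformly on bounded intervals of $\xi$ to $zh(\xi)$, where
\begin{align}
h(\xi)=\tfrac12\av{x\cos\big[x(\pi/2-\xi)\big]}.
\end{align}
In $|Y\rangle$ the law of $\xi$ tends to a standard normal. We may therefore approximate $e^{izh(\xi)}|Y\rangle$ in norm, as closely as we like, using a bounded trigonometric polynomial in $\xi$. The characteristic function of $\mathcal M/\sigma$ then becomes a finite sum of terms $\langle Y|e^{-ia\xi}e^{it\mathcal M/\sigma}e^{ia'\xi}|Y\rangle$. Each term is a product over spins. Expanding each factor to second order, with remainder $O(N^{-3/2})$, shows that the product tends to the Gaussian expression fixed by the second moments. These are $\langle\xi^2\rangle\to1$, $\langle\mathcal M^2\rangle/\sigma^2\to1$ and $\langle\xi\mathcal M\rangle/\sigma\to\gamma_c-i\gamma_s$, where
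\begin{align}
\gamma_c=\frac{\av{x^2\cos(\pi x/2)}}{\av{x^2}},\qquad\gamma_s=\frac{\av{x^2\sin(\pi x/2)}}{\av{x^2}}.
\end{align}
The same moments belong to an oscillator with wave function proportional to $e^{-\xi^2/4}$, if $\mathcal M/\sigma$ is represented by $\gamma_c\xi-\gamma_s\Pi+(1-\gamma_c^2-\gamma_s^2)^{1/2}\zeta$. Here $\Pi=-2i\partial_\xi$, and $\zeta$ is an independent standard normal variable. The phase $e^{izh}$ shifts $\Pi$ by $2zh'(\xi)$. The output $Q/\sigma$ thus converges in distribution to the outcome of measuring
\begin{align}
\gamma_c\xi-\gamma_s\Pi+\sqrt{1-\gamma_c^2-\gamma_s^2}\,\zeta-2z\gamma_sh'(\xi)
\label{limit}
\end{align}
in the oscillator state. The first three terms form a standard normal variable. The last is bounded by $4|z|/3$, and its mean is $-z/\kappa$, with
\begin{align}
\kappa(\alpha)=\frac{\av{x^2}}{\av{x^2\sin(\pi x/2)}\,\av{x^2e^{-x^2/2}\sin(\pi x/2)}}.
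\label{kappa}
\end{align}
This is finite and positive for all $\alpha<1$. It tends to $\sqrt e$ as $\alpha\to0$, and $\kappa(1/2)\approx2.2$.

We can now average over the atom number and the thermal configurations. The limit in Eq.~(\ref{limit}) is the same for all initial states obeying Eq.~(\ref{good}), and the convergence is uniform over them, so it also holds for the mixture. Define the estimate
\begin{align}
\hat\Omega=-\frac{\kappa\,\omega_{\rm cm}}{\alpha\sigma\Nb T}.
\end{align}
We have proved the following. \emph{Under the conditions (\ref{good}) and (\ref{times}), $\alpha\Nb^2T\hat\Omega$ converges in distribution, as $\Nb\to\infty$, to a variable whose mean is exactly $z$ and whose standard deviation lies between $\kappa(1-\frac43|z|)$ and $\kappa(1+\frac43|z|)$.} At small $z$, this is Eq.~(\ref{main}). Rare outliers are not controlled by this type of convergence. Clipping the data at a large fixed multiple of $\delta\Omega$ removes them and brings the actual moments arbitrarily close to the limiting ones. The detector need only resolve $\omega_{\rm cm}$ to within $o(\sqrt{\Nb})$, so single-atom resolution is unnecessary.

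In physical units, the sensitivity and the optimum of Ref.~\cite{RT} for Poissonian noise are
\begin{align}
\mathcal S=\delta\Omega\sqrt{T+11\tau}\approx\frac{\kappa}{\alpha\Nb^2\sqrt T},\qquad
\mathcal S_{\rm RT}=\frac{e^{1/4}\sqrt{\omega_0}}{\Nb^{3/4}} .
\end{align}
At fixed $T$, the improvement is of order $\Nb^{5/4}$ over $\mathcal S_{\rm RT}$ and of order $\Nb$ over a noiseless superposition of neighboring currents. In addition, number noise no longer restricts $T$, and larger samples can be prepared more quickly.

To see how close this is to the ultimate limit, consider any protocol of duration $T$ whose controls are independent of $\Omega$. For a pure state, the generator of $\Omega$ is the time integral of $Q$ in the Heisenberg picture. The quantum Fisher information is therefore at most $4T\int_0^T\mathrm{Var}(Q)\,dt$ \cite{Braunstein,Boixo}, and by convexity the average of this bound applies to a mixture. If the rms angular momentum in some uniformly rotating frame never exceeds $u\Nb$, every locally unbiased estimate obeys
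\begin{align}
\delta\Omega\geq\frac{1}{2u\Nb T}=\frac{1}{\alpha\Nb^2T}.
\label{HL}
\end{align}
No subsonic flow can thus improve on the exponent in Eq.~(\ref{main}). Our ideal sequence has $|Q|\leq\sum_jw_j/2=u\Nb[1+o(1)]$, and it comes within the factor $\kappa$ of the bound. The exact evolution differs from it by a component of vanishing norm, which includes the high-momentum tails produced by sudden switching.

The same inequality shows that the twisting is essential. For independent atoms, or for a Slater determinant, $\mathrm{Var}(Q)$ is at most twice the kinetic energy. Our gas has kinetic energy $\Nb^3(1+3\alpha^2)/24$ in the barrier frame, to leading order. With that energy, independent atoms are limited to
\begin{align}
\delta\Omega\geq\sqrt{\frac{3}{1+3\alpha^2}}\;\frac{1}{\Nb^{3/2}T}.
\end{align}
The same limit applies to a gas held at $\ell=0$ and driven by arbitrary one-body potentials, since these preserve Slater determinants. Equation (\ref{main}) is lower by a factor of order $\sqrt{\Nb}$, so the gain cannot be attributed to faster atoms alone.

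Several limitations remain. The result is asymptotic, and we have not tracked the constants in the error terms. As usual near the Heisenberg limit, the range is narrow, with $|\Omega|$ at most of order $\delta\Omega$. We have not counted the time needed to load the trap. The scheme operates near $K=1$, rather than at the value $K\approx1.6$ chosen in Ref.~\cite{RT} to avoid localization, so it requires a clean ring. The barrier must be narrow compared with the atomic spacing \cite{Nunnenkamp}. The resonance must also be set accurately: by Eq.~(\ref{twist}), a residual $\ell$ during the interrogation is harmless if $|\ell|T\Nb^4\ll1$. Finally, we claim no protection against atom loss. For a loss rate $\Gamma$ per atom, the result is unchanged when $\Gamma\Nb T\ll1$, since a loss event is then improbable. These requirements favor mesoscopic samples.

In summary, a one-dimensional Bose gas near the impenetrable point contains a reversible collective nonlinearity whose axis is the angular momentum that couples to rotation. Five barrier pulses and two changes of the scattering length turn it into a gyroscope with uncertainty proportional to $\Nb^{-2}$, despite number noise and thermal excitations. This is within a constant factor of the Heisenberg bound for subsonic flow. Whether the same scaling can be reached as quickly at a fixed, finite repulsion is an open question.

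\begin{thebibliography}{99}

\bibitem{Gustavson} T. L. Gustavson, P. Bouyer, and M. A. Kasevich, Phys. Rev. Lett. \textbf{78}, 2046 (1997).
\bibitem{Ramanathan} A. Ramanathan \emph{et al.}, Phys. Rev. Lett. \textbf{106}, 130401 (2011).
\bibitem{Wright} K. C. Wright, R. B. Blakestad, C. J. Lobb, W. D. Phillips, and G. K. Campbell, Phys. Rev. Lett. \textbf{110}, 025302 (2013).
\bibitem{Ryu} C. Ryu, E. C. Samson, and M. G. Boshier, Nat. Commun. \textbf{11}, 3338 (2020).
\bibitem{Hallwood} D. W. Hallwood, T. Ernst, and J. Brand, Phys. Rev. A \textbf{82}, 063623 (2010).
\bibitem{Cooper} J. J. Cooper, D. W. Hallwood, J. A. Dunningham, and J. Brand, Phys. Rev. Lett. \textbf{108}, 130402 (2012).
\bibitem{Naldesi} P. Naldesi \emph{et al.}, SciPost Phys. \textbf{12}, 138 (2022); arXiv:1901.09398.
\bibitem{Dengis} S. Dengis, N. Dupont, P. Schlagheck, and N. Goldman, arXiv:2606.29509.
\bibitem{RT} S. Ragole and J. M. Taylor, Phys. Rev. Lett. \textbf{117}, 203002 (2016); arXiv:1601.02549.
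\bibitem{Nolan} S. P. Nolan, J. Sabbatini, M. W. J. Bromley, M. J. Davis, and S. A. Haine, Phys. Rev. A \textbf{93}, 023616 (2016).
\bibitem{Baak} Y.-J. Baak and U. R. Fischer, arXiv:2608.04082.
\bibitem{Ymai} L. H. Ymai, K. Wittmann Wilsmann, J. Bacellar Neves, A. P. Tonel, J. Links, and A. Foerster, arXiv:2605.09709.
\bibitem{Gietka} K. Gietka and H. Ritsch, Phys. Rev. Lett. \textbf{130}, 090802 (2023); arXiv:2211.10436.
\bibitem{Schenke} C. Schenke, A. Minguzzi, and F. W. J. Hekking, Phys. Rev. A \textbf{84}, 053636 (2011); arXiv:1108.5075.
\bibitem{Nagamiya} T. Nagamiya, Proc. Phys.-Math. Soc. Jpn. \textbf{22}, 705 (1940).
\bibitem{Batchelor} M. T. Batchelor, M. Bortz, X.-W. Guan, and N. Oelkers, J. Stat. Mech. L10001 (2005).
\bibitem{Davis} E. Davis, G. Bentsen, and M. Schleier-Smith, Phys. Rev. Lett. \textbf{116}, 053601 (2016).
\bibitem{Kitagawa} M. Kitagawa and M. Ueda, Phys. Rev. A \textbf{47}, 5138 (1993).
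\bibitem{Wilson} J. D. Wilson \emph{et al.}, arXiv:2406.13616.
\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
\bibitem{Olshanii} M. Olshanii, Phys. Rev. Lett. \textbf{81}, 938 (1998).
\bibitem{Astra} G. E. Astrakharchik, J. Boronat, J. Casulleras, and S. Giorgini, Phys. Rev. Lett. \textbf{95}, 190407 (2005).
\bibitem{Haller} E. Haller \emph{et al.}, Science \textbf{325}, 1224 (2009).
\bibitem{Girardeau} M. Girardeau, J. Math. Phys. \textbf{1}, 516 (1960).
\bibitem{Dorlas} T. C. Dorlas, Commun. Math. Phys. \textbf{154}, 347 (1993).
\bibitem{Korepin} V. E. Korepin, Commun. Math. Phys. \textbf{86}, 391 (1982).
\bibitem{GVV} D. Goderis, A. Verbeure, and P. Vets, Probab. Theory Relat. Fields \textbf{82}, 527 (1989).
\bibitem{Braunstein} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{Boixo} S. Boixo, S. T. Flammia, C. M. Caves, and J. M. Geremia, Phys. Rev. Lett. \textbf{98}, 090401 (2007).
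\bibitem{Nunnenkamp} A. Nunnenkamp, A. M. Rey, and K. Burnett, Phys. Rev. A \textbf{84}, 053604 (2011); arXiv:1011.3444.

\end{thebibliography}

\end{document}
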